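\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{blconj}{Buchanan--Lillo Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A resolution of the Buchanan--Lillo Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study oscillatory solutions of $x'(t)=p(t)x(\tau(t))$ with measurable parameters, positive feedback $0\le p(t)\le 1$, and critical delay $0\le t-\tau(t)\le 2.75+\ln 2$. Buchanan and Lillo conjectured that every such solution approaches a multiple of Soboleva's periodic solution $\varpi^+$. We prove their conjecture, with no assumption on the zeros of the solution: $x(t)=M\varpi^+(t+\eta(t))+o(1)$, where $\eta'$ tends to zero and is square integrable. Braverman and Stavroulakis obtained convergence with a constant phase in the mixed feedback case, under a bound on the semicycle length, and conjectured that $\eta$ can be taken constant for positive feedback as well. We disprove this refinement and determine exactly how the phase can drift. The deviations of the successive half-periods from $13/8+\ln 2$ are square summable, and every square summable sequence occurs, up to finitely many terms.
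\end{abstract}

\section{Introduction}

Our subject is the scalar delay equation
\begin{equation}\label{eq}
x'(t)=p(t)x(\tau(t)),\qquad t\ge t_0,
\end{equation}
with a locally integrable coefficient $p$ and a measurable argument $\tau(t)\le t$ that tends to infinity. Solutions are continuous, are locally absolutely continuous on $[t_0,\infty)$, and satisfy \eqref{eq} almost everywhere. A solution is \emph{oscillatory} if its set of zeros is unbounded above. A \emph{semicycle} is an interval $(a,z)$, $a\ge t_0$, such that $x(a)=x(z)=0$ and $x\neq0$ on $(a,z)$. Its \emph{amplitude} is $\max_{[a,z]}|x|$. One speaks of negative, positive or mixed \emph{feedback} according to the sign of $p$. Throughout,
\[
M:=\limsup_{t\to\infty}|x(t)|.
\]

For feedback of one sign, there is a critical delay below which all oscillatory solutions decay, and at which a periodic solution appears. The question is whether that solution accounts for all the oscillations that persist at the critical delay. We recall what is known, following the historical account in \cite{BS}. For negative feedback the critical delay is $3/2$, and Myshkis \cite{M} found the corresponding $5/2$-antiperiodic solution $\varpi^-$. Lillo answered the question in this case.

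\begin{proposition}[{\cite[Theorems 3.1, 3.3]{L}}]\label{neg}
Let $p\equiv-1$ and $t-\tau(t)\le 3/2$. For each solution of \eqref{eq} there are points $s_n$ with $s_{n+1}-s_n\to5/2$ and
\[
\max_{s_n\le t\le s_{n+1}}\bigl|x(t)-(-1)^nM\varpi^-(t-s_n)\bigr|\to0 .
\]
\end{proposition}

For positive feedback the relevant constants are
\[
D:=\frac{11}{4}+\ln2,\qquad L:=\frac{13}{8}+\ln 2=D-\frac98 .
\]
In 1953 Soboleva found that the function
\begin{equation}\label{sob}
\varpi^+(t)=
\begin{cases}
1-t,& 0\le t\le 9/8,\\
1-t+\frac12(t-\frac98)^2,& 9/8\le t\le 13/8,\\
-\frac12e^{t-13/8},& 13/8\le t\le L,
\end{cases}
\qquad \varpi^+(t+L)=-\varpi^+(t),
\end{equation}
solves an equation \eqref{eq} with $p\equiv1$ and maximal delay $D$. Continuing work of Buchanan, Lillo showed that $D$ is critical.

\begin{proposition}[\cite{L}]\label{pos}
Let $p,\tau$ be piecewise continuous and $0\le p\le1$. Oscillatory solutions of \eqref{eq} are bounded if $\sup(t-\tau(t))\le D$, and tend to zero if $\sup(t-\tau(t))<D$.
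\end{proposition}

Buchanan \cite[p.~676]{B} and Lillo \cite[pp.~3, 13]{L} conjectured that at the delay $D$ every oscillatory solution is asymptotic to a multiple of $\varpi^+$. Buchanan \cite[Theorem 3]{B} proved this for a restricted class of solutions.

The closest recent result concerns mixed feedback. Stavroulakis and Braverman \cite{SB,BS} associated with each delay bound $s\in(1/e,2]$ a critical semicycle length $\Lambda(s)$ and a nonnegative $\Lambda(s)$-periodic solution $\varpi_s$. For $1\le s\le 2$,
\[
\Lambda(s)=2+s-\sqrt{2s}-\ln(\sqrt{2s}-1).
\]
In particular $\Lambda(9/8)=L$, and $\varpi_{9/8}$ is a translate of $|\varpi^+|$.

\begin{proposition}[{\cite[Section 5]{BS}}]\label{mix}
Let $|p|\equiv1$ and $t-\tau(t)\le s$, where $1/e<s<2$. If the semicycles of an oscillatory solution of \eqref{eq} eventually have length at most $\Lambda(s)$, then $|x(t)|=M\varpi_s(t+\eta)+o(1)$ for some constant $\eta$.
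\end{proposition}

Proposition \ref{mix} does not reach the delay $D$, and it presupposes a bound on the semicycles. Its authors offered it as evidence for the Buchanan--Lillo conjecture, which they left open and refined by asking for a constant phase.

Here we treat the positive feedback problem itself, with no hypothesis on the semicycles. We prove the conjecture in the sense of Proposition \ref{neg}, show that the refined version is false, and find the exact statement that replaces it. The results are formulated in Section 2. Section 3 introduces two functionals of the history of a solution. In Section 4 we combine them into a quantity that is nonincreasing along a suitable sequence of semicycles. The theorems are proved in Section 5, and Section 6 contains some consequences. The proofs do not use Propositions \ref{neg}--\ref{mix}.

\section{Modes of convergence}

We first make the conjecture precise.

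\begin{blconj}
Let $0\le p\le1$ and $0\le t-\tau(t)\le D$. Every oscillatory solution of \eqref{eq} satisfies
\begin{equation}\label{orb}
x(t)=M\varpi^+(t+\eta(t))+o(1),\qquad \eta'(t)\to0,
\end{equation}
for some continuous, piecewise linear function $\eta$.
\end{blconj}

If $s_n$ is defined by $s_n+\eta(s_n)=nL$, then \eqref{orb} gives the conclusion of Proposition \ref{neg} with $\varpi^+,L$ in place of $\varpi^-,5/2$. The refinement in \cite[Section 2]{BS} asserts, for $p\equiv1$ and $\sup(t-\tau(t))=D$, that
\begin{equation}\label{phase}
x(t)=M\varpi^+(t+\mathrm{const})+o(1).
\end{equation}

We shall use only one property of the equation. Put
\[
x_\pm=\max\{\pm x,0\},\qquad U^\pm(t)=\max_{[t-D,t]}x_\pm .
\]
Under the hypotheses of the conjecture, after $t_0$ is increased by $D$,
\begin{equation}\label{Y}
-U^-(t)\le x'(t)\le U^+(t)\qquad\text{for almost all }t\ge t_0.
\end{equation}
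This is the positive feedback counterpart of Yorke's condition \cite{Y}. It also covers equations with several or distributed delays, and nonlinear equations, whose right-hand sides obey these bounds. A \emph{solution of} \eqref{Y} is a continuous function on $[t_0-D,\infty)$ that is locally absolutely continuous on $[t_0,\infty)$ and satisfies \eqref{Y}.

\begin{mainresult}\leavevmode
\begin{enumerate}
\item[I)] Every oscillatory solution of \eqref{Y} is bounded and satisfies \eqref{orb}, with $\int^\infty\eta'(t)^2dt<\infty$. In particular, the Buchanan--Lillo Conjecture is true.
\item[II)] If $\sum\lambda_n^2<\infty$, then some equation \eqref{eq} with $p\equiv1$ and $\sup(t-\tau(t))=D$ has an oscillatory solution with $M>0$ whose $n$th semicycle has length $L+\lambda_n$ for all large $n$. If $\sum\lambda_n$ diverges, this solution does not satisfy \eqref{phase}.
\end{enumerate}
\end{mainresult}

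Part I is Theorem \ref{main}. Part II follows from Corollary \ref{crit} and Theorem \ref{sharp}.

\begin{remark}\label{why}
The following observation motivates Part II. If the semicycles of $\varpi_s$, $1\le s\le2$, are given alternating signs, one obtains a solution with positive feedback and delay $s+\Lambda(s)$. This function of $s$ has its minimum $D$ at the interior point $s=9/8$ \cite{SB}, whereas $\Lambda'(9/8)=-1$. Changing the half-period by $\lambda$ therefore requires only $O(\lambda^2)$ extra delay, and one expects that a loss $O(\lambda^2)$ of amplitude can pay for it instead. A linear shift of phase at a quadratic cost in amplitude also underlies \cite[Examples 1, 2]{BS}. There it is produced by a flat extremum or by an inserted interval of zeros, and neither occurs in our construction.
\end{remark}

It is convenient to start the periodic solution at a zero, so we set
\[
w(s):=-\varpi^+(s+1)=\varpi^+(s+1+L).
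\]
Let $\phi(s)=\min\{1,(9/8-s)_+\}$, and let $\psi(s)=\int_0^s\phi$ for $0\le s\le5/8$ and $\psi(s)=\frac12e^{s-5/8}$ for $s\ge5/8$. Then $\psi(0)=0$, $\psi(L-1)=1$, and
\begin{equation}\label{psi}
\psi'=\max\{\phi,\psi\},\qquad
w(s)=\begin{cases}\psi(s),&0\le s\le L-1,\\ L-s,& L-1\le s\le L.\end{cases}
\end{equation}

\section{Auxiliary results}

In Sections 3 and 4, $x$ is an oscillatory solution of \eqref{Y} that is not eventually zero. We may assume $x(t_0)=0$, and we consider only zeros in $[t_0,\infty)$. Signs $\sigma\in\{+,-\}$ are identified with $\pm1$. Note that constant multiples of $x$, including $-x$, also solve \eqref{Y}.

\begin{lemma}\label{basic}
We have $U^\pm(t)>0$ for all $t\ge t_0$. A semicycle $(a,z)$ of sign $\sigma$ has length less than $D$ and amplitude at most $D\,U^{-\sigma}(a)$.
\end{lemma}

\begin{proof}
Suppose that $U^+(t_1)=0$. Then $y(t)=\max_{[t_1,t]}x_+$ satisfies $y(t)\le\int_{t_1}^ty$, so $y\equiv0$. By \eqref{Y}, $x$ is nonpositive and nonincreasing on $[t_1,\infty)$. Being oscillatory, it vanishes there, which we have excluded. The same argument applies to $U^-$.

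A semicycle $(a,z)$ of sign $\sigma$ and length at least $D$ would give $U^{-\sigma}(z)=0$. Finally, $x_{-\sigma}=0$ on $[a,z]$, so $\sigma x'\ge-U^{-\sigma}(a)$ there. Integrating from a maximum point of $\sigma x$ to $z$ bounds the amplitude.
\end{proof}

Let $\mathcal F$ be the set of continuous nonincreasing functions $f:[0,\infty)\to[0,\infty)$ that vanish on $[D,\infty)$. At a zero $z$ of $x$, define $f_z^\pm\in\mathcal F$ by
\[
f_z^\sigma(s)=\max_{[z+s-D,\,z]}x_\sigma,\qquad 0\le s\le D.
\]
Thus $f^\sigma_z(s)$ is the largest value of $x_\sigma$ before $z$ that is still accessible at time $z+s$, and $f_z^\sigma(0)=U^\sigma(z)$. If $d\ge0$ and $c=\max_{[z,z+d]}x_\sigma$, the definitions give
\begin{align}
U^\sigma(z+s)&\le\max\{f_z^\sigma(s),c\},&&0\le s\le d,\label{memU}\\
f_{z+d}^\sigma(s)&\le\max\{f_z^\sigma(s+d),c\},&&s\ge0,\quad\text{provided }x(z+d)=0.\label{memf}
\end{align}

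\begin{definition}
For $f\in\mathcal F$ and $0\le u\le v$, let
\[
\Phi_f(u,v)=e^{2u-v}\int_u^vf(s)\,ds,\qquad
K[f]=\max_{v\ge0}\Phi_f(0,v),\qquad H[f]=\max_{0\le u\le v}\Phi_f(u,v).
\]
\end{definition}

Both maxima are attained with $v\le D$. The functionals $K$ and $H$ are monotone and positively homogeneous, and they are positive when $f(0)>0$. From $ve^{-v}\le1/e$ and $\Phi_{f(\cdot+d)}(u,v)=e^{-d}\Phi_f(u+d,v+d)$ we obtain
\begin{equation}\label{elem}
K[f]\le \frac{f(0)}e,\qquad K[f(\cdot+d)]\le H[f(\cdot+d)]\le e^{-d}H[f]\quad(d\ge0).
\end{equation}
We also have
\begin{equation}\label{low}
H[f]\ge\tfrac12\,Tf(T),\qquad T\ge0.
\end{equation}
Indeed, for $T\le\frac12$ use $\Phi_f(0,T)\ge e^{-1/2}Tf(T)$. For $T\ge\frac12$ use $\Phi_f(T-\frac12,T)\ge\frac12e^{T-1}f(T)$ and $e^{T-1}\ge T$.

The functional $K$ controls growth after a zero. The next lemma is a form of the comparison argument used for the ascent of a semicycle in \cite{SB,BS}.

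\begin{lemma}\label{ascent}
If $x(z)=0$, then $\sigma x(z+s)\le K[f_z^\sigma]\,e^s$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Let $f=f^\sigma_z$ and $y(s)=\max_{[z,z+s]}x_\sigma$. By \eqref{Y} and \eqref{memU}, $y(s)\le\int_0^s\max\{f,y\}$. Let $b\le D$ be the first point at which $y\ge f$. For $s\le b$ we get $y(s)\le\int_0^sf\le K[f]e^s$. On $[b,\infty)$ we have $y\ge f$ by monotonicity, so $y(s)\le K[f]e^b+\int_b^sy$ there. Gronwall's inequality completes the proof.
\end{proof}

The following estimate will show that small semicycles add little to the history.

\begin{lemma}\label{floor}
Let $f,\tilde f\in\mathcal F$ and $c,T>0$ satisfy $c\le f(T)$, $c\le\int_0^Tf$ and $\tilde f\le\max\{f,c\}$. Then
\[
K[\tilde f]\le K[f],\qquad H[\tilde f]\le\max\{\kappa H[f],\,e^{7/4}c\},\quad\text{where }\kappa:=2e^{1/(2e)}<2.41 .
\]
\end{lemma}

\begin{proof}
Choose $S\ge T$ with $f(S)=c$. Then $\tilde f\le f$ on $[0,S]$, $\tilde f\le c$ on $[S,\infty)$, and $c\le\int_0^Sf$. For $v\le S$ we have $\Phi_{\tilde f}(u,v)\le\Phi_f(u,v)$. It remains to consider $v=S+r\le D$ with $r>0$. First,
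\[
\int_0^v\tilde f\le(1+r)\int_0^Sf\le e^{r}e^SK[f],
\]
which proves the bound on $K$.

If $u\ge S$, then
\[
\Phi_{\tilde f}(u,v)\le ce^v(v-u)e^{-2(v-u)}\le\frac{ce^D}{2e}=e^{7/4}c.
\]
For $u<S$ we use the inequality $ce^S\le2eH[f]$. It follows from $\Phi_f(S-\frac12,S)\ge\frac12ce^{S-1}$ when $S\ge\frac12$, and from $\Phi_f(0,S)\ge ce^{-S}\ge ce^{S-1}$ when $S\le\frac12$. Hence
\[
\Phi_{\tilde f}(u,v)\le e^{-r}\bigl(\Phi_f(u,S)+ce^Sr\bigr)\le e^{-r}(1+2er)H[f]\le\kappa H[f],
\]
since $e^{-r}(1+2er)$ is largest at $r=1-1/(2e)$.
\end{proof}

A semicycle of amplitude $1$ that descends with slope at most $1/q$ leaves a history bounded by
\[
g_q(s):=\min\{1,(D-s)_+/q\},\qquad q>0.
\]
Observe that $\phi=g_1(\cdot+L)$. We now compute $H[g_q]$. Define
\[
\omega(q)=\begin{cases}\frac74(q-1-\ln q),&0<q\le4/3,\\[2pt] q-\frac74\ln q-\frac34,&q\ge4/3.\end{cases}
\]
For $q\ge4/3$ we have $\omega(q)\ge\omega(7/4)=1-\frac74\ln\frac74>0.02$. Thus $\omega\ge0$, and $\omega(q)\le\delta$ implies $q=1+O(\sqrt\delta)$ as $\delta\to0$.

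\begin{lemma}\label{trap}\leavevmode
\begin{enumerate}
\item[I)] For $0<q\le4/3$ we have $H[g_q]=e^{7/4-3q/4}$. The maximum is attained only at the point $(u_q,v_q)=(D-\frac12-\frac{5q}8,\,D-\frac q2)$.
\item[II)] For all $q>0$ we have $H[g_q]\le q^{-7/4}e^{q-\omega(q)}$.
\item[III)] If $\varepsilon\ge0$ is small, $|q-1|\le\varepsilon$ and $\Phi_{g_q}(u,v)\ge e^{-\varepsilon^2}H[g_q]$, then $u=L+O(\varepsilon)$ and $v=D-\frac12+O(\varepsilon)$, with absolute constants.
\end{enumerate}
\end{lemma}

\begin{proof}
I) Write $g=g_q$ and $I=\int_u^vg$. At a maximum point $I>0$, and differentiation in $v$ gives $g(v)=I$. In particular $v<D$. Suppose that $u>D-q$. Differentiation in $u$ gives $g(u)=2I$. Since $g$ is linear on $[u,v]$,
\[
I=\tfrac q2\bigl(g(u)^2-g(v)^2\bigr)=\tfrac{3q}{2}I^2 .
\]
Then $g(u)=4/(3q)\ge1$, contrary to $u>D-q$.

We may therefore restrict attention to $u\le D-q$ and $u<v\le D$. In this region
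\begin{equation}\label{I}
I=v-u-\frac{(v-D+q)_+^2}{2q},
\end{equation}
and eliminating $u$ gives
\[
\ln\Phi_g(u,v)=\Bigl[v-\frac{(v-D+q)_+^2}{q}\Bigr]-\bigl[2I-\ln I\bigr].
\]
The first bracket has its maximum $D-3q/4$ only at $v=v_q$. The second has its minimum $1+\ln2$ only at $I=1/2$. By \eqref{I}, these two conditions mean $(u,v)=(u_q,v_q)$, and $0\le u_q\le D-q$ because $q\le4/3$. This proves I). It also gives, for $u\le D-q<v\le D$, the identity
\begin{equation}\label{defect}
\ln\frac{H[g_q]}{\Phi_{g_q}(u,v)}=\frac{(v-v_q)^2}{q}+\bigl(2I-1-\ln(2I)\bigr).
\end{equation}

II) For $q\le4/3$ the right-hand side equals $e^{7/4-3q/4}$. For $q\ge4/3$ it equals $e^{3/4}=H[g_{4/3}]$, and $g_q\le g_{4/3}$.

III) The pairs in question lie in a bounded set, since $u\le D$ and $\Phi_{g_q}(u,v)\le De^{2D-v}$. By continuity and the uniqueness in I), they tend uniformly to $(u_1,v_1)=(L,D-\frac12)$ as $\varepsilon\to0$. As $L<D-1$, identity \eqref{defect} applies for small $\varepsilon$. It gives $v=v_q+O(\varepsilon)$ and $I=\frac12+O(\varepsilon)$. Then \eqref{I} gives $u=u_q+O(\varepsilon)$, and the claim follows from $|q-1|\le\varepsilon$.
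\end{proof}

\section{Dominant semicycles}

The zeros of $x$ may accumulate or fill intervals, and adjacent semicycles may have the same sign. We therefore single out a discrete family of semicycles.

\begin{definition}
A semicycle $(a,z)$ of sign $\sigma$ and amplitude $A$ is \emph{dominant} if $U^\sigma(z)=A$.
\end{definition}

Since $z-a<D$, a semicycle that is not dominant satisfies $U^\sigma(z)>A$.

\subsection{Growth bounds between dominant semicycles}

\begin{lemma}\label{gap}
Let $z\le z'$ be zeros such that $[z,z']$ contains no dominant semicycle of sign $\sigma$. Put $f=f_z^\sigma$ and $c=\max_{[z,z']}x_\sigma$. Then
\[
U^\sigma\le U^\sigma(z)\ \text{ on }[z,z'],\qquad K[f_{z'}^\sigma]\le K[f],\qquad H[f^\sigma_{z'}]\le\max\{\kappa H[f],e^{7/4}c\}.
\]
If $c>0$, and $z+T$ is the right endpoint of a semicycle in $[z,z']$ of sign $\sigma$ and amplitude $c$, then
\begin{equation}\label{T}
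c<f(T),\qquad U^\sigma(z')\le f(T).
\end{equation}
\end{lemma}

\begin{proof}
For $c=0$ the assertions follow directly from \eqref{memU} and \eqref{memf}. Let $c>0$. The semicycle ending at $z+T$ is not dominant, so $c<U^\sigma(z+T)\le\max\{f(T),c\}$. Hence $c<f(T)$, and \eqref{memU} gives
\[
U^\sigma(z+s)\le f(\min\{s,T\}),\qquad 0\le s\le z'-z.
\]
This proves both bounds on $U^\sigma$. Integrating \eqref{Y} from $z$ to the extremum of that semicycle gives $c\le\int_0^Tf$. By \eqref{memf}, $f_{z'}^\sigma\le\max\{f,c\}$, so Lemma \ref{floor} applies.
\end{proof}

\begin{lemma}\label{finite}
If there are only finitely many dominant semicycles, then $x(t)\to0$.
\end{lemma}

\begin{proof}
Let $z_*$ be a zero after which there are none. By Lemma \ref{gap}, $U^\sigma(t)\le U^\sigma(z)$ whenever $z\ge z_*$ is a zero and $t\ge z$. In particular $U^\sigma$ decreases to a limit $P^\sigma$ along the zeros.

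Let $t>z_*$ lie in a semicycle $(a,z)$. Then $U^\sigma(z)>\max_{[a,z]}x_\sigma$: this holds by nondominance if the semicycle has sign $\sigma$, and by Lemma \ref{basic} otherwise. So the value $U^\sigma(z)$ is attained in $[z-D,a]\subset[t-D,t]$, and $U^\sigma(t)\ge U^\sigma(z)$. We conclude that $U^\sigma(t)\ge P^\sigma$ for all $t\ge z_*$, and that $U^\sigma(t)\to P^\sigma$.

If one of $P^\pm$ is zero, then so is the other by the amplitude bound of Lemma \ref{basic}, and $x\to0$. Suppose that both are positive. Take an arbitrarily large $t_1$ with $x(t_1)\le-P^-$, and the maximal open interval around $t_1$ on which $x<P^+$. Its length is at most $D$, because $U^+\ge P^+$. On it $x$ falls from $P^+$ to $x(t_1)$ and rises back, while $-P^--o(1)\le x'\le P^++o(1)$. Letting $t_1\to\infty$, we obtain
\[
D\ge\frac{P^++P^-}{P^-}+\frac{P^++P^-}{P^+}\ge4,
\]
which is false.
\end{proof}

\subsection{A monotone quantity}

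Assume from now on that there are infinitely many dominant semicycles. On a bounded interval $U^\pm$ are bounded away from zero and $x$ is Lipschitz. The dominant semicycles there have amplitudes, and hence lengths, bounded away from zero. So all dominant semicycles can be listed in increasing order as $(a_n,z_n)$, with $a_n\to\infty$.

Let $\sigma_n$ be the sign of the $n$th one, $A_n$ its amplitude, and $m_n$ a point of it where $|x(m_n)|=A_n$. Set
\begin{gather*}
\ell_n=z_n-a_n,\qquad d_n=a_{n+1}-z_n,\qquad B_n=U^{-\sigma_n}(a_n),\qquad q_n=A_n/B_n,\\
h_n=f_{a_n}^{-\sigma_n},\qquad K_n=K[f_{a_n}^{\sigma_n}],\qquad H_n=H[h_n].
\end{gather*}
Here $K_n$ limits the ascent of the $n$th dominant semicycle and $B_n$ limits its descent. If the next one has the opposite sign, $H_n$ limits its ascent. The quantity we follow is
\begin{equation}\label{V}
V_n:=K_nH_nB_n^{7/4}>0 .
\end{equation}
Since $x_{-\sigma_n}=0$ on $[a_n,z_n]$, we have $f_{z_n}^{-\sigma_n}=h_n(\cdot+\ell_n)$. Lemma \ref{gap} and dominance give
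\begin{equation}\label{slopes}
U^{-\sigma_n}\le B_n\ \text{ on }[a_n,a_{n+1}],\qquad U^{\sigma_n}\le A_n\ \text{ on }[z_n,a_{n+1}].
\end{equation}

\begin{lemma}\label{within}
For every $n$,
\begin{gather}
A_n\le K_ne^{m_n-a_n},\qquad q_n\le z_n-m_n,\label{updown}\\
f_z^{\sigma_n}\le A_ng_{q_n}\quad\text{for every zero }z\in[z_n,a_{n+1}].\label{env}
\end{gather}
Moreover, $A_n^{15/4}\le e^{2D}D^{7/4}V_n$.
\end{lemma}

\begin{proof}
We may assume $\sigma_n=+$. The inequalities \eqref{updown} follow from Lemma \ref{ascent} and from $x'\ge-B_n$ on $[m_n,z_n]$.

Let $z\in[z_n,a_{n+1}]$ be a zero and $t\in[z-D,z]$. By \eqref{slopes}, $x(t)\le A_n$. If $t\ge m_n$, integration of $x'\ge-B_n$ over $[t,z]$ gives $x(t)\le B_n(z-t)$. If $t<m_n$ the same bound holds, because $B_n(z-t)\ge B_nq_n=A_n$. This proves \eqref{env}.

Finally, \eqref{updown} gives $A_n\le e^DK_n$ and $A_n\le DB_n$, while \eqref{Y} and \eqref{memU} give $A_n\le\int_0^{\ell_n}h_n\le e^DH_n$. These three bounds imply the last assertion.
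\end{proof}

\begin{lemma}\label{alt}
If $\sigma_{n+1}=-\sigma_n$, then
\begin{equation}\label{prod}
\frac{V_{n+1}}{V_n}=
\frac{A_n}{K_ne^{m_n-a_n}}\cdot\frac{e^{q_n}}{e^{z_n-m_n}}\cdot\frac{e^{\ell_n}K_{n+1}}{H_n}\cdot\frac{H_{n+1}}{A_nH[g_{q_n}]}\cdot\frac{H[g_{q_n}]}{q_n^{-7/4}e^{q_n}}\cdot\Bigl(\frac{B_{n+1}}{A_n}\Bigr)^{7/4}.
\end{equation}
Each of the six factors is at most $1$, and the fifth is at most $e^{-\omega(q_n)}$.
\end{lemma}

\begin{proof}
The identity follows by cancellation from $\ell_n=z_n-a_n$ and $q_n=A_n/B_n$. The first two factors are bounded by \eqref{updown}. For the third, Lemma \ref{gap} on $[z_n,a_{n+1}]$ gives $K_{n+1}\le K[h_n(\cdot+\ell_n)]$, so that
\begin{equation}\label{third}
e^{\ell_n}K_{n+1}\le\max_{v\ge\ell_n}\Phi_{h_n}(\ell_n,v)\le H_n .
\end{equation}
For the fourth, \eqref{env} gives $h_{n+1}\le A_ng_{q_n}$. The fifth is bounded by Lemma \ref{trap}\,II), and the sixth by \eqref{slopes}.
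\end{proof}

A repeated sign costs a fixed proportion of $V_n$.

\begin{lemma}\label{same}
If $\sigma_{n+1}=\sigma_n$, then $V_{n+1}\le0.9\,V_n$.
\end{lemma}

\begin{proof}
Assume $\sigma_n=\sigma_{n+1}=+$, and write $h=f_{z_n}^-$ and $q=q_n$. By \eqref{updown}, $K_n\ge A_ne^{q-\ell_n}$. By \eqref{elem}, $H_n\ge e^{\ell_n}H[h]$. By \eqref{elem} and \eqref{slopes}, $K_{n+1}\le A_n/e$ and $B_{n+1}\le B_n$. Therefore
\begin{equation}\label{ratio}
\frac{V_{n+1}}{V_n}\le e^{-1-q}\,\frac{H_{n+1}}{H[h]}\Bigl(\frac{B_{n+1}}{B_n}\Bigr)^{7/4}.
\end{equation}
There are two cases.

I) $H_{n+1}\le\kappa H[h]$. Then the right-hand side of \eqref{ratio} is at most $\kappa/e<0.9$.

II) $H_{n+1}>\kappa H[h]$. Apply Lemma \ref{gap} on $[z_n,a_{n+1}]$ with $\sigma=-$. We get $H_{n+1}\le e^{7/4}c$, and in particular $c>0$. The interval $[z_n,z_n+T]$ contains a negative semicycle of amplitude $c$, and $-B_n\le x'\le A_n$ there. Hence $T\ge c/B_n+c/A_n$. By \eqref{low} and \eqref{T},
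\[
H[h]\ge\frac T2\,h(T)\ge\frac c2\cdot\frac{1+q}{q}\cdot\frac{B_{n+1}}{B_n}.
\]
Substitution in \eqref{ratio} gives
\[
\frac{V_{n+1}}{V_n}\le\frac{2q\,e^{3/4-q}}{1+q}\Bigl(\frac{B_{n+1}}{B_n}\Bigr)^{3/4}\le\frac{2q\,e^{3/4-q}}{1+q}.
\]
The last expression is largest at $q=(\sqrt5-1)/2$, where it is less than $0.88$.
\end{proof}

\begin{corollary}\label{bdd}
The sequence $V_n$ is nonincreasing, and $M\le C(\lim V_n)^{4/15}$ with an absolute constant $C$.
\end{corollary}

\begin{proof}
Monotonicity follows from Lemmata \ref{alt} and \ref{same}. Let $\sigma$ be a sign that occurs infinitely often among the $\sigma_n$. If $\sigma_n=\sigma$, then by Lemma \ref{gap} we have $x_\sigma\le A_n$ from $a_n$ until the next dominant semicycle of sign $\sigma$ begins. Hence $\limsup U^\sigma\le\limsup A_n$. Lemma \ref{basic} bounds the semicycles of sign $-\sigma$, and we obtain $M\le D\limsup A_n$. Now use the last assertion of Lemma \ref{within}.
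\end{proof}

\section{Main Results}

\subsection{Convergence to the periodic orbit}

\begin{theorem}\label{main}
Every oscillatory solution $x$ of \eqref{Y} is bounded. If $M>0$, then the dominant semicycles can be indexed so that $\sigma_n=(-1)^n$ for large $n$, their amplitudes $A_n$ tend to $M$, and
\begin{gather}
\sum_nd_n<\infty,\qquad\sum_n(a_{n+1}-a_n-L)^2<\infty,\label{sum1}\\
\sum_n\ \max_{a_n\le t\le a_{n+1}}\bigl|x(t)-(-1)^nA_nw(t-a_n)\bigr|^2<\infty.\label{sum2}
\end{gather}
In all cases there is a continuous, piecewise linear function $\eta$ such that
\begin{equation}\label{final}
x(t)=M\varpi^+(t+\eta(t))+o(1),\qquad \eta'(t)\to0,\qquad\int^\infty\eta'(t)^2dt<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Boundedness follows from Lemma \ref{finite} and Corollary \ref{bdd}. If $M=0$, take $\eta\equiv0$.

Let $M>0$. By the same two results, there are infinitely many dominant semicycles and $\lim V_n>0$. The numbers $\delta_n=\ln(V_n/V_{n+1})\ge0$ are therefore summable. By Lemma \ref{same} the signs eventually alternate, and after a shift of the index $\sigma_n=(-1)^n$ for large $n$. Below, $n$ is large and
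\[
\varepsilon_n:=(\delta_{n-1}+\delta_n)^{1/2},\qquad\text{so that}\quad\sum\varepsilon_n^2<\infty.
\]
By Lemma \ref{alt}, each factor in \eqref{prod} lies in $[e^{-\delta_n},1]$.

\medskip
I) \emph{The lengths.} The fifth factor gives $\omega(q_n)\le\delta_n$. The sixth, at index $n-1$, gives $B_n/A_{n-1}=1+O(\delta_{n-1})$. Hence
\begin{equation}\label{q}
q_n=1+O(\sqrt{\delta_n}),\qquad A_n/A_{n-1}=1+O(\varepsilon_n).
\end{equation}
Let $b_n$ be a value of $v$ at which the maximum in \eqref{third} is attained, and write $g=g_{q_{n-1}}$. The third factor at index $n$, the fourth at index $n-1$, and the inequality $h_n\le A_{n-1}g$ give
\[
e^{-\varepsilon_n^2}H[g]\le\frac{\Phi_{h_n}(\ell_n,b_n)}{A_{n-1}}\le\Phi_g(\ell_n,b_n)\le H[g].
\]
By \eqref{q}, Lemma \ref{trap}\,III) applies with $\varepsilon$ a constant multiple of $\varepsilon_n$. Thus
\begin{equation}\label{len}
\ell_n=L+O(\varepsilon_n),\qquad b_n=D-\tfrac12+O(\varepsilon_n).
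\end{equation}
The ratio of the two middle terms in the chain above is at least $e^{-\varepsilon_n^2}$, so
\begin{equation}\label{L1}
\int_{\ell_n}^{b_n}\Bigl(g_{q_{n-1}}-\frac{h_n}{A_{n-1}}\Bigr)\le\bigl(1-e^{-\varepsilon_n^2}\bigr)\int_{\ell_n}^{b_n}g_{q_{n-1}}\le D\varepsilon_n^2,
\end{equation}
where the integrand on the left is nonnegative. We also record a consequence of \eqref{q} and \eqref{len}: uniformly on $[0,\infty)$,
\begin{equation}\label{prof}
f_{z_n}^{-\sigma_n}=h_n(\cdot+\ell_n)\le A_{n-1}g_{q_{n-1}}(\cdot+\ell_n)\le A_n\bigl(\phi+O(\varepsilon_n)\bigr).
\end{equation}

\medskip
II) \emph{The gaps.} Fix $n$, and in this step multiply $x$ by a constant so that $\sigma_n=+$ and $A_n=1$. Let $c^\pm=\max_{[z_n,a_{n+1}]}x_\pm$. By \eqref{slopes},
\begin{equation}\label{gapslope}
-1/q_n\le x'\le1\quad\text{on }[z_n,a_{n+1}].
\end{equation}
We first show that $c^+<4/5$.

If $c^->0$, a negative semicycle of amplitude $c^-$ in this interval has length at least $(1+q_n)c^-$. Then \eqref{T} and \eqref{prof} give $c^-\le(9/8-2c^-)_++o(1)$. So in any case $c^-\le3/8+o(1)$. Since $\phi(4/5)<3/8$, it follows from \eqref{memU} and \eqref{prof} that
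\[
U^-(t)\le2/5\qquad\text{whenever } z_n+4/5\le t\le a_{n+1}.
\]
Suppose that $c^+\ge4/5$. By \eqref{gapslope}, a positive semicycle of amplitude $c^+$ in $[z_n,a_{n+1}]$ reaches its maximum no earlier than $z_n+4/5$. It then needs at least $2$ units of time to return to zero. It therefore ends at a point $z_n+T$ with $T\ge14/5$, and \eqref{T} and \eqref{env} give
\[
c^+<g_{q_n}(14/5)=D-14/5+o(1)<0.65 .
\]
This contradiction proves $c^+<4/5$.

By \eqref{memf} and \eqref{env}, we now have $h_{n+1}\le\max\{g_{q_n}(\cdot+d_n),4/5\}$. By \eqref{len}, the interval $J=[D-0.95,D-0.85]$ lies in $[\ell_{n+1},b_{n+1}]$. On $J$ we have $g_{q_n}(s)=(D-s)/q_n\ge0.84$, and hence
\[
g_{q_n}-h_{n+1}\ge\min\{d_n/q_n,\,0.04\}.
\]
Integrating over $J$ and using \eqref{L1} at index $n+1$, we obtain $\min\{d_n/q_n,0.04\}\le10D\varepsilon_{n+1}^2$. In view of \eqref{gapslope}, and without the normalization, this gives
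\begin{equation}\label{d}
d_n=O(\varepsilon_{n+1}^2),\qquad\max_{[z_n,a_{n+1}]}|x|=A_n\,O(\varepsilon^2_{n+1}).
\end{equation}
Since $a_{n+1}-a_n=\ell_n+d_n$, relations \eqref{len} and \eqref{d} prove \eqref{sum1}.

\medskip
III) \emph{The shape.} Put
\[
y(s)=\sigma_nx(a_n+s)/A_n,\qquad \bar y(s)=\max_{[0,s]}y,\qquad\mu=m_n-a_n,\qquad\rho_n=\varepsilon_{n-1}+\varepsilon_n+\varepsilon_{n+1}.
\]
The second factor in \eqref{prod} gives $0\le\ell_n-\mu-q_n\le\delta_n$, so $\mu=L-1+O(\rho_n)$.

By \eqref{memf}, by \eqref{prof} and \eqref{d} at index $n-1$, and by \eqref{q}, we have $f_{a_n}^{\sigma_n}\le A_n(\phi+C\rho_n)$, with $C$ independent of $n$. Thus $y'\le\max\{\phi,\bar y\}+C\rho_n$ by \eqref{memU}. Integrating and subtracting the equation for $\psi$ in \eqref{psi}, we get
\[
\bar y(s)-\psi(s)\le\int_0^s\bigl((\bar y-\psi)_++C\rho_n\bigr).
\]
By Gronwall's inequality $\bar y\le\psi+O(\rho_n)$ on $[0,\mu]$. Hence $(y-\psi)'\le C'\rho_n$ there, with $C'$ independent of $n$. The function $y-\psi$ vanishes at $0$ and equals $1-\psi(\mu)=O(\rho_n)$ at $\mu$. Integrating the one-sided bound from each endpoint gives $y=\psi+O(\rho_n)$ on $[0,\mu]$.

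On $[\mu,\ell_n]$ we have $y'\ge-1/q_n$, $y(\mu)=1$ and $y(\ell_n)=0$. Therefore
\[
1-\frac{s-\mu}{q_n}\le y(s)\le\frac{\ell_n-s}{q_n},
\]
and both bounds equal $L-s+O(\rho_n)$. On $[\ell_n,\ell_n+d_n]$ both $y$ and $w$ are $O(\rho_n)$, by \eqref{len} and \eqref{d}. As $w$ and $\psi$ are Lipschitz on bounded intervals, \eqref{psi} now yields
\begin{equation}\label{shape}
\max_{0\le s\le a_{n+1}-a_n}|y(s)-w(s)|=O(\rho_n).
\end{equation}
Since $A_n$ is bounded, this proves \eqref{sum2}.

\medskip
IV) \emph{The amplitude and the phase.} The first factor in \eqref{prod} gives $K_n=A_ne^{1-L+o(1)}$. The fourth factor at index $n-1$, together with Lemma \ref{trap}\,I) and \eqref{q}, gives $H_n=A_ne^{1+o(1)}$. Also $B_n=A_ne^{o(1)}$. Consequently
\[
V_n=A_n^{15/4}e^{2-L+o(1)}.
\]
So $A_n$ converges, and by \eqref{shape} its limit is $M$.

Let $\theta$ be linear on each $[a_n,a_{n+1}]$, with $\theta(a_n)=nL$. On this interval
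\[
|\theta(t)-nL-(t-a_n)|\le|a_{n+1}-a_n-L|,\qquad \theta'(t)-1=\frac{L-(a_{n+1}-a_n)}{a_{n+1}-a_n}.
\]
Since $w$ is Lipschitz and $w(s+nL)=(-1)^nw(s)$, relation \eqref{shape} gives $x(t)=Mw(\theta(t))+o(1)$. By \eqref{sum1}, the function $\eta(t)=\theta(t)-t+1+L$ satisfies \eqref{final}.
\end{proof}

\begin{corollary}\label{crit}
An oscillatory solution of \eqref{Y} with $M>0$ satisfies \eqref{phase} if and only if the series $\sum(a_{n+1}-a_n-L)$ converges.
\end{corollary}

\begin{proof}
If the series converges, then so does the function $\eta$ constructed above. Conversely, let \eqref{phase} hold with the constant $\eta_0$. Then $\varpi^+(a_n+\eta_0)\to0$, so $a_n+\eta_0=1+k_nL+o(1)$ with integers $k_n$. As $a_{n+1}-a_n\to L$, eventually $k_{n+1}=k_n+1$. Hence $a_n-nL$ converges.
\end{proof}

\subsection{Sharpness}

We now show that square summability in \eqref{sum1} is the only asymptotic restriction on the half-periods.

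\begin{theorem}\label{sharp}
Let $\sum_{n\ge1}\lambda_n^2<\infty$. There are a piecewise linear (discontinuous) function $\tau(t)\le t$ with $\sup(t-\tau(t))=D$, and a solution of $x'(t)=x(\tau(t))$ on $\mathbb R$ with $0<M<\infty$, whose consecutive zeros $a_n$ satisfy $a_{n+1}-a_n=L+\lambda_n$ for all large $n$. All semicycles of this solution are dominant.
\end{theorem}

\begin{proof}
By \eqref{I}, for $(q,u,v)$ near $(1,L,D-\frac12)$ the equation $\int_u^vg_q=g_q(v)$ reads
\[
v-u-\frac{(v-D+q)^2}{2q}-\frac{D-v}{q}=0.
\]
It holds at that point, where the derivative of the left-hand side in $v$ is $3/2$. So it defines a smooth function $v(q,u)$ near $(1,L)$. Define $R$ by
\begin{equation}\label{R}
\Phi_{g_q}(u,v(q,u))=\exp\bigl(\tfrac74-\tfrac34q-R(q,u)\bigr).
\end{equation}
By \eqref{defect}, $R$ is smooth and nonnegative, and $R(1,L)=0$. Hence $R(q,u)=O\bigl((q-1)^2+(u-L)^2\bigr)$.

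\medskip
I) \emph{The amplitudes.} Fix a small $r>0$. Replacing finitely many $\lambda_n$ by zero, we may assume $|\lambda_n|\le r/40$ for all $n$. Put $\lambda_n=0$ for $n\le0$, and $\ell_n=L+\lambda_n$. Let $q_n=1$ for $n\le0$, and define $q_n$ for $n\ge1$ by
\begin{equation}\label{rec}
q_n+\ln q_n=\tfrac74-\tfrac34q_{n-2}-\ln q_{n-1}+\lambda_n-\lambda_{n-1}-R(q_{n-2},\ell_{n-1}).
\end{equation}
This relation also holds for $n\le0$. The map $q\mapsto q+\ln q$ is a diffeomorphism of $(0,\infty)$ onto $\mathbb R$. Writing $\beta_n=\ln q_n$, we see that as long as $|\beta_{n-1}|,|\beta_{n-2}|\le r$, the number $q_n$ is well defined and
\begin{equation}\label{lin}
\beta_n=-\tfrac12\beta_{n-1}-\tfrac38\beta_{n-2}+\tfrac12(\lambda_n-\lambda_{n-1})+\gamma_n,
\end{equation}
where $\gamma_n=O(\beta_{n-1}^2+\beta_{n-2}^2+\lambda_n^2+\lambda_{n-1}^2)$. If $r$ is small enough, this implies
\[
|\beta_n|\le0.55|\beta_{n-1}|+0.4|\beta_{n-2}|+|\lambda_n|+|\lambda_{n-1}|\le r.
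\]
By induction the recursion continues for all $n$. Minkowski's inequality, applied to finite sums, gives $\sum\beta_n^2\le40^2\sum\lambda_n^2$. Hence $\sum|\gamma_n|<\infty$. Summing \eqref{lin}, we obtain
\[
\tfrac{15}8\sum_{n\le N}\beta_n=\sum_{n\le N}\gamma_n+o(1),\qquad N\to\infty.
\]
Thus $A_n:=\prod_{k\le n}q_k$ tends to a finite positive limit.

\medskip
II) \emph{The solution.} For $n\in\mathbb Z$ put
\[
a_0=0,\qquad a_{n+1}=a_n+\ell_n,\qquad m_n=a_{n+1}-q_n,\qquad \xi_n=v(q_{n-2},\ell_{n-1})-\ell_{n-1}.
\]
For small $r$, the number $\xi_n$ is close to $5/8$ and $\ell_n-q_n$ is close to $L-1>5/8$. Define $x(a_n+s)=(-1)^ny_n(s)$, where
\[
y_n(s)=\begin{cases}
A_{n-2}\displaystyle\int_{\ell_{n-1}}^{\ell_{n-1}+s}g_{q_{n-2}},&0\le s\le\xi_n,\\[8pt]
y_n(\xi_n)e^{s-\xi_n},&\xi_n<s<\ell_n-q_n,\\[2pt]
A_{n-1}(\ell_n-s),&\ell_n-q_n\le s\le\ell_n.
\end{cases}
\]
By \eqref{R} and \eqref{rec}, the left limit of $y_n$ at $\ell_n-q_n$ is
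\[
A_{n-2}\exp\bigl(\ell_n-q_n-\ell_{n-1}+\tfrac74-\tfrac34q_{n-2}-R(q_{n-2},\ell_{n-1})\bigr)=A_{n-2}q_{n-1}q_n=A_n,
\]
which equals $y_n(\ell_n-q_n)$. So $x$ is continuous and piecewise smooth, its zeros are exactly the $a_n$, and $(a_n,a_{n+1})$ is a semicycle of amplitude $A_n$. In particular $M=\lim A_n\in(0,\infty)$. Every semicycle is dominant, because $\ell_{n-1}+\ell_n>D$.

\medskip
III) \emph{The delay.} Set
\[
\tau(t)=\begin{cases}
\max\{m_{n-2},\,t-D\},&a_n\le t<a_n+\xi_n,\\
t,&a_n+\xi_n\le t<m_n,\\
m_{n-1},&m_n\le t<a_{n+1}.
\end{cases}
\]
Let $t=a_n+s$ lie in the first interval. Then $a_{n-1}-\tau(t)=\min\{q_{n-2},D-\ell_{n-1}-s\}>0$. So $\tau(t)$ lies in the linear part of semicycle $n-2$, and
\[
x(\tau(t))=(-1)^nA_{n-3}\min\{q_{n-2},D-\ell_{n-1}-s\}=(-1)^nA_{n-2}\,g_{q_{n-2}}(\ell_{n-1}+s)=x'(t).
\]
The delay here is at most $D$. It equals $D$ for $s$ near $\xi_n$, where $D-\ell_{n-1}-s$ is close to $1/2$. On the second interval $x'=x$. On the third, $x'=(-1)^{n-1}A_{n-1}=x(m_{n-1})$, and the delay is at most $\ell_n+q_{n-1}$. This number is close to $L+1=D-1/8$, so it is less than $D$.
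\end{proof}

\begin{example}\label{ex}
Take $\lambda_n=-1/n$. The solution of Theorem \ref{sharp} has $M>0$ and $a_n=nL-\ln n+O(1)$. By Corollary \ref{crit} it does not satisfy \eqref{phase}, so the refined conjecture of \cite{BS} is false. All semicycles of this solution have length at most $L=\Lambda(9/8)$. Hence \eqref{phase} fails even if the semicycle bound of Proposition \ref{mix} is added to the hypotheses.
\end{example}

\begin{remark}
By \eqref{sum1} and the Cauchy--Schwarz inequality, $a_n=nL+o(\sqrt n)$ whenever $M>0$. This cannot be improved to $a_n=nL+O(c_n)$ for any fixed positive sequence $c_n=o(\sqrt n)$. Indeed, the functionals $\lambda\mapsto c_n^{-1}\sum_{k=1}^n\lambda_k$ have unbounded norms on $\ell^2$. By the uniform boundedness principle they are unbounded at some $\lambda\in\ell^2$, and Theorem \ref{sharp} applies to that sequence.
\end{remark}

\section{Discussion}

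The normalization $p\le1$ is inessential. Suppose that $p\ge0$, that $\int_{\tau(t)}^tp\le D$, and that $P(t)=\int_{t_0}^tp$ tends to infinity. Under the change of variables $X(P(t))=x(t)$ of Ladas, Sficas and Stavroulakis \cite{LSS}, in the form given in \cite[Appendix B]{BS}, the function $X$ eventually solves an equation \eqref{eq} with coefficient $1$ and delay at most $D$. So for oscillatory solutions \eqref{final} holds with $P(t)$ in place of $t$ in the argument of $\varpi^+$ and of $\eta$.

Theorem \ref{main} also contains Proposition \ref{pos}, now for measurable parameters. For the second assertion there, let the delay be at most $\alpha D$ with $0<\alpha<1$. Then $X(t)=x(\alpha t)$ solves \eqref{Y} and satisfies $|X'|\le\alpha M+o(1)$. Since $w(s)=s$ on $[0,1/8]$, this is compatible with Theorem \ref{main} only if $M=0$.

For regular parameters, the corners of $\varpi^+$ force decay at the critical delay itself.

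\begin{corollary}
Let $p$ and $\tau$ be uniformly continuous, with $0\le p\le1$ and $0\le t-\tau(t)\le D$. Then every oscillatory solution of \eqref{eq} tends to zero.
\end{corollary}

\begin{proof}
The solution is bounded, hence eventually Lipschitz, so $x'$ is eventually bounded and uniformly continuous. If $M>0$, then $x(a_{2n}+\cdot)\to Mw$ uniformly on $[0,2]$ by Theorem \ref{main}. The Arzel\`a--Ascoli theorem, applied to the derivatives, gives $w\in C^1[0,2]$. But $w'$ jumps from $1$ to $-1$ at $L-1$.
\end{proof}

The approach proposed in \cite[Section 6]{BS} was first to reduce the conjecture to solutions with separated zeros. In the proof above, control of the zeros is a conclusion. The quantity \eqref{V} is monotone whatever the zero set is, and \eqref{sum1} shows that, when $M>0$, everything outside the dominant semicycles has finite total length.

Finally, our results do not conflict with Proposition \ref{mix}, which concerns a different class of equations. There the delay and the semicycle length are constrained separately, and shortening a semicycle costs amplitude to first order. With positive feedback only the sum $s+\Lambda(s)$ of Remark \ref{why} is constrained. A shorter semicycle leaves more of the past accessible to the next one, and the first-order terms $\lambda_n-\lambda_{n-1}$ in \eqref{lin} cancel on summation. This is why the phase converges in one problem and can drift in the other.

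\begin{thebibliography}{9}

\bibitem{BS} E. Braverman and J. I. Stavroulakis, \emph{Towards a resolution of the Buchanan-Lillo conjecture}, arXiv:2308.06295, 2023.

\bibitem{B} J. Buchanan, \emph{Bounds on the growth of a class of oscillatory solutions of $y'(x)=my(x-d(x))$ with bounded delay}, SIAM J. Appl. Math., 20 (1971), pp.~670--676.

\bibitem{LSS} G. Ladas, Y. G. Sficas and I. P. Stavroulakis, \emph{Asymptotic behavior of solutions of retarded differential equations}, Proc. Amer. Math. Soc., 88 (1983), pp.~247--253.

\bibitem{L} J. C. Lillo, \emph{Oscillatory solutions of the equation $y'(x)=m(x)y(x-n(x))$}, J. Differential Equations, 6 (1969), pp.~1--35.

\bibitem{M} A. D. Myshkis, \emph{Linear Differential Equations with Retarded Argument}, Nauka, Moscow, 1972 (in Russian).

\bibitem{SB} J. I. Stavroulakis and E. Braverman, \emph{Stability and oscillation of linear delay differential equations}, arXiv:2012.10726, 2020.

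\bibitem{Y} J. A. Yorke, \emph{Asymptotic stability for one dimensional differential-delay equations}, J. Differential Equations, 7 (1970), pp.~189--202.

\end{thebibliography}

\end{document}
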